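\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\h}{{\sf h}}
\newcommand{\p}{{\sf p}}
\renewcommand{\d}{{\rm d}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Test}{{\rm Test}^\infty(\X)}
\newcommand{\la}{\langle}
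\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Second order differentiation formula along arbitrary geodesics\\ in $\RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the assumption of bounded densities from the second order differentiation formula of Gigli and Tamanini. On $\RCD^*(K,N)$ spaces, $N<\infty$, we prove the formula along every $W_2$-geodesic with bounded supports, and so along every single geodesic. The Hessian is evaluated through heat kernel averages and the derivative is distributional.

We also find the sharp regularity of a Lipschitz function with bounded Laplacian along the interior of an arbitrary geodesic:
\begin{itemize}
\item[-] it is of class $C^{1,1/2}$ and of Besov class $B^2_{2,\infty}$, with bounds that see the space only through $K$ and $N$;
\item[-] the exponent $1/2$ cannot be raised, and the second derivative need not be a measure, even for a harmonic function on a non-collapsed Ricci limit space.
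\end{itemize}
In particular, the formula cannot hold along all geodesics in the classical sense.
\end{abstract}

\tableofcontents

\section{Introduction}

Lott--Villani \cite{LV} and Sturm \cite{St} defined lower Ricci bounds on metric measure spaces by means of $W_2$-geodesics. The Riemannian variant of their condition, $\RCD$ (\cite{AGSb}, \cite{G15}, \cite{EKS}), carries a second order calculus \cite{G18}. The following theorem connects this calculus with geodesics. It was proved in \cite{GT17} for compact spaces and in \cite{GT21} in general.

Throughout, $(\mu_t)_{t\in[0,1]}$ is a $W_2$-geodesic whose endpoints have bounded support, $\varphi$ is a bounded Lipschitz Kantorovich potential from $\mu_0$ to $\mu_1$, and
\begin{equation}\label{eq:HL}
\varphi_t(x):=\inf_{y\in\X}\Big\{\frac{\sfd^2(x,y)}{2t}-\varphi(y)\Big\},\qquad \varphi_0:=-\varphi .
\end{equation}
Thus $\nabla\varphi_t$ is the velocity field of the geodesic.

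\begin{Theorem}[Gigli--Tamanini]\label{thm:GT}
Let $(\X,\sfd,\mm)$ be $\RCD^*(K,N)$ with $N<\infty$, let $f\in H^{2,2}(\X)$, and suppose that $\mu_t\le C\mm$ for all $t$. Then $t\mapsto\int f\,\d\mu_t$ is $C^2$ and
\begin{equation}\label{eq:GT}
\frac{\d^2}{\d t^2}\int f\,\d\mu_t=\int\Hess f(\nabla\varphi_t,\nabla\varphi_t)\,\d\mu_t .
\end{equation}
\end{Theorem}

The density bound makes this a statement about almost every geodesic of $\X$. It says nothing on a prescribed geodesic $\gamma$, that is, on $\mu_t=\delta_{\gamma_t}$. Such a curve is typically negligible and may consist of singular points, so the right hand side of \eqref{eq:GT} has no immediate meaning. We give it one through the heat flow $(\h_s)$, and write $\mu_t^s:=\h_s\mu_t$. Our main result is the following.

\begin{Theorem}[Second order differentiation formula along arbitrary geodesics]\label{thm:main}
Let $(\X,\sfd,\mm)$ be $\RCD^*(K,N)$ with $N<\infty$, and let $(\mu_t)$ be any $W_2$-geodesic as above, possibly singular. Let $f\in H^{2,2}(\X)$ satisfy, for every $\delta\in(0,1/2)$,
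\begin{equation}\label{eq:hyp}
\limsup_{s\downarrow0}\int_\delta^{1-\delta}\!\!\int|\nabla f|^2\,\d\mu^s_t\,\d t<\infty,\qquad
\lim_{s\downarrow0}\,s\int_\delta^{1-\delta}\!\!\int|\Hess f|^2\,\d\mu^s_t\,\d t=0 .
\end{equation}
Then $\mathcal I_f(t):=\lim_{s\downarrow0}\int f\,\d\mu_t^s$ exists in $L^1_{loc}(0,1)$ and, in the sense of distributions on $(0,1)$,
\begin{equation}\label{eq:main}
\frac{\d}{\d t}\mathcal I_f=\lim_{s\downarrow0}\int\la\nabla f,\nabla\varphi_t\ra\,\d\mu_t^s,\qquad
\frac{\d^2}{\d t^2}\mathcal I_f=\lim_{s\downarrow0}\int\Hess f(\nabla\varphi_t,\nabla\varphi_t)\,\d\mu_t^s .
\end{equation}
Condition \eqref{eq:hyp} is automatic, and $\mathcal I_f(t)=\int f\,\d\mu_t$, in each of these cases:
\begin{itemize}
\item[(a)] $f\in H^{2,2}(\X)$ is arbitrary and $\mu_t\le C\mm$. The last limit is then the right hand side of \eqref{eq:GT}.
\item[(b)] The geodesic is arbitrary and $f\in D(\Delta)$ is Lipschitz with $\Delta f\in L^\infty$.
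\end{itemize}
\end{Theorem}

Case (a) gives a new proof of \eqref{eq:GT}. Case (b) covers all test functions. By a cut-off it also covers harmonic functions and eigenfunctions defined near the geodesic. In this case we can say how regular the function being differentiated is.

\begin{Theorem}[Regularity along every geodesic]\label{thm:reg}
Let $(\X,\sfd,\mm)$ be $\RCD^*(K,N)$ with $N<\infty$, and let $\gamma:[0,1]\to\X$ be a geodesic of length at most $D$. Let $f\in D(\Delta)$ satisfy $\Lambda:=\Lip(f)+\|\Delta f\|_{L^\infty}<\infty$. Then $v:=f\circ\gamma\in C^1(0,1)$. For $\delta\in(0,1/4)$ there is $C=C(K,N,D,\delta)$ such that
\begin{align}
|v'(t)-v'(t')|&\le C\Lambda|t-t'|^{1/2}&&\forall\,t,t'\in[\delta,1-\delta],\label{eq:holder}\\
\int_{2\delta}^{1-2\delta}|v'(t+h)-2v'(t)+v'(t-h)|^2\,\d t&\le C\Lambda^2h^2&&\forall\,h\in(0,\delta/2].\label{eq:zyg}
\end{align}
The same holds for $v(t):=\int f\,\d\mu_t$ whenever $\supp\mu_0\cup\supp\mu_1$ has diameter at most $D$.
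\end{Theorem}

Estimate \eqref{eq:zyg} says that $v$ is locally in $B^2_{2,\infty}$, hence in $W^{\sigma,2}$ for all $\sigma<2$. To our knowledge, \eqref{eq:holder} and \eqref{eq:zyg} are new even on smooth manifolds. A version for $\Delta f\in L^p$ is in Remark~\ref{rem:Lp}.

One might hope that for sufficiently good $f$, say harmonic, $f\circ\gamma$ is $C^2$, or at least $W^{2,1}$. This is false.

\begin{Theorem}[Sharpness]\label{thm:ex}
There are a continuous Riemannian metric $g$ on $\T^5$, a geodesic $\gamma$ of $g$ and a function $f$ harmonic near $\gamma$ with the following properties. The metric $g$ is a uniform limit of smooth metrics with a common lower Ricci bound. On no subinterval of $(0,1)$ is $(f\circ\gamma)''$ a measure, and on no subinterval is $f\circ\gamma$ of class $C^{1,\theta}$ with $\theta>1/2$.
\end{Theorem}

So the second limit in \eqref{eq:main} can be a distribution which is not a measure, and the exponent in \eqref{eq:holder} is optimal. Nor can the $L^2$ norm in \eqref{eq:zyg} be replaced by an $L^p$ norm with $p>2$, since $B^1_{p,\infty}\subset C^{0,1-1/p}$. The endpoints must be excluded as well: on the flat cone of angle $2\pi/(1+\eps)$ there is a harmonic function equal to $t^{1+\eps}$ along a ray from the tip. We do not treat $N=\infty$.

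\bigskip

Earlier results on prescribed geodesics are one-sided: a bound on the Hessian implies the corresponding convexity inequality. See \cite{Ket}, \cite{Han}, \cite{KK} and the discussion in \cite{BG}. The most general one we know is \cite{OAI}, where the distributional Hessian of a bounded Lipschitz function is assumed to be bounded above by a bounded continuous function. The Hessians considered here need not satisfy any such bound. In the negative direction, De Philippis and N\'u\~nez-Zimbr\'on \cite{DN} showed that lower curvature bounds give neither a modulus of continuity for gradients of harmonic functions nor a Calder\'on--Zygmund theory for large exponents. Theorem~\ref{thm:reg} shows that a uniform modulus does exist for the derivative in the direction of a geodesic, along that geodesic.

\bigskip

We now outline the proofs, which do not use entropic interpolations. Let $K=0$ and let $\gamma$ have unit speed. Let $b$ be a truncated distance from $\gamma_0$, so that $b$ grows at rate $1$ along $\gamma$. By Laplacian comparison, $\h_sb$ grows along $\gamma$ at rate $1-O(s)$ on average. Hence the Bakry--\'Emery inequality is almost an equality for $b$. Perturbing $b$ to $b+\lambda g$, we deduce that the curve $t\mapsto\h_s\delta_{\gamma_t}$ solves the continuity equation with velocity $\nabla b$, up to an error of order $\sqrt s$.

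To differentiate twice we replace $b$ with $B=\h_\tau b$, for a suitable $\tau\in[s,2s]$. Then $\Hess B$ is bounded in $L^2$ along the regularized curve, and the acceleration $\Hess B(\nabla B,\cdot)$ is $O(\sqrt s)$ in $L^1$. The idea of smoothing the distance by the heat flow, the integral excess estimate and the $L^2$ bound on the Hessian are due to Colding and Naber \cite{CN12}; Deng \cite{Deng} extended them to $\RCD$ spaces. We reprove what we need of them.

For Theorem~\ref{thm:reg} we use that the Bakry--\'Emery deficit is a non-negative quadratic form. Being small on $b$, it is small on the pair $(f,b)$, and this controls the dyadic heat flow decomposition of $\la\nabla f,\nabla b\ra$ along $\gamma$. The example of Theorem~\ref{thm:ex} is a warped product varying slowly across scales, in the spirit of \cite{CN13}, whose circle factor is twisted at infinitely many scales.

\section{Preliminaries}

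\subsection{Sobolev calculus and heat flow on $\RCD$ spaces}

In Sections 2--4, $(\X,\sfd,\mm)$ is an $\RCD^*(K,N)$ space with $\supp\mm=\X$ and $N\in[1,\infty)$. We may and do assume $K\le0$. The space is proper and geodesic, and geodesics are minimizing with constant speed. We write $\lip$ for the local Lipschitz constant and $|\cdot|$ for the Hilbert--Schmidt norm of tensors. Put
\[
\Test:=\{f\in D(\Delta)\cap L^\infty:\ |\nabla f|\in L^\infty,\ \Delta f\in L^\infty\cap W^{1,2}\}.
\]
We use the following facts from \cite{Sav} and \cite{G18}; see also \cite[Appendix A]{GT21}. The class $\Test$ contains $\h_sg$ for $g\in L^2\cap L^\infty$ and $s>0$, so it is a core for $\Delta$. Functions in $D(\Delta)$ have a Hessian, with $\int|\Hess f|^2\d\mm\le\int(\Delta f)^2-K|\nabla f|^2\d\mm$. The space $H^{2,2}(\X)$ is the closure of $D(\Delta)$, equivalently of $\Test$, in $W^{2,2}(\X)$. For $f,g\in\Test$ we have $\la\nabla f,\nabla g\ra\in W^{1,2}$ and
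\begin{equation}\label{eq:leib}
\d\la\nabla f,\nabla g\ra=\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot).
\end{equation}
For $f,p\in\Test$ with $p\ge0$, the \textbf{Bochner inequality} reads
\begin{equation}\label{eq:boch}
\int p\big(|\Hess f|^2+K|\nabla f|^2\big)\d\mm\le\int\tfrac12|\nabla f|^2\Delta p-p\la\nabla f,\nabla\Delta f\ra\,\d\mm .
\end{equation}

The \textbf{heat kernel} $\p_s[x](y)$ is continuous and symmetric, and $\p_s[x]\in\Test$ is a probability density. We always take $\h_sg(x)=\int g\,\p_s[x]\,\d\mm$, defined at every $x$, and $\h_s\mu:=\big(\int\p_s[x]\,\d\mu(x)\big)\mm$. If $g$ is in $W^{1,2}$, or is bounded and Lipschitz, then $\h_sg$ is locally Lipschitz and the \textbf{Bakry--\'Emery estimate} \cite{AGSb} holds at every point:
\begin{equation}\label{eq:BE}
e^{2Ks}(\lip\h_sg)^2\le\h_s(|\nabla g|^2).
\end{equation}
By \cite[Theorem 1.2 and Corollary 1.2]{JLZ}, for $s\le20$ and some $C=C(K,N)$,
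\begin{equation}\label{eq:gauss}
\frac{e^{-\sfd^2(x,y)/3s}}{C\,\mm(B_{\sqrt s}(y))}\le\p_s[x](y),\qquad
\p_s[x](y)+\sqrt s\,|\nabla\p_s[x]|(y)\le\frac{Ce^{-\sfd^2(x,y)/5s}}{\mm(B_{\sqrt s}(y))}.
\end{equation}
By \cite[Lemma 3.1]{MN}, for $x\in\X$ and $r\le R$ there is a \textbf{good cut-off function} $\zeta\in D(\Delta)$. It takes values in $[0,1]$, equals $1$ on $B_r(x)$, is supported in $B_{2r}(x)$, and satisfies $r|\nabla\zeta|+r^2|\Delta\zeta|\le C(K,N,R)$.

\begin{Lemma}\label{le:heat}
Let $s,\sigma\in(0,10]$. With constants depending on $K,N$, and also on $R$ in (i):
\begin{itemize}
\item[(i)] $\p_s[x]\le C\p_\sigma[x']$ if $2s\le\sigma\le8s$ and $\sfd(x,x')\le R\sqrt s$;
\item[(ii)] $\sqrt s\,|\nabla\p_s[x]|\le C\p_{2s}[x]$; moreover $\sqrt s\,\lip\h_sg\le C\h_{2s}|g|$ for $g\in L^2+L^\infty$, and $s|\Delta\h_sg|\le C\h_{2s}|g|$ for $g\in L^2$;
\item[(iii)] $\h_s(\sfd^2(z,\cdot))(x)\le\sfd^2(z,x)+C(1+\sfd^2(z,x))s$.
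\end{itemize}
\end{Lemma}

\begin{proof}
Item (i) and the first bound in (ii) follow from \eqref{eq:gauss}, local doubling and $\sfd^2(x',y)\le\frac65\sfd^2(x,y)+6\sfd^2(x,x')$. The second bound in (ii) follows from the first by symmetry of the kernel. The third follows from the first two and $\Delta\h_sg(x)=-\int\la\nabla\p_{s/2}[x],\nabla\h_{s/2}g\ra\d\mm$.

By Laplacian comparison \cite{G15}, $u_R:=\min\{\sfd^2(z,\cdot),R^2\}$ satisfies $\Delta u_R\le C(1+u_R)\mm$ weakly. Hence $\partial_s\h_su_R\le C(1+\h_su_R)$. Gronwall's lemma and $R\to\infty$ give (iii).
\end{proof}

\subsection{Optimal transport}

We recall some standard facts; see \cite{AG} and \cite[Section 3]{AGSa}. Measures with bounded support admit a bounded Lipschitz Kantorovich potential $\varphi$. Any $W_2$-geodesic $(\mu_t)$ is the family of time marginals of a probability measure $\pi$ on geodesics, and $\pi$-a.e.\ $\gamma$ satisfies
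\begin{equation}\label{eq:calib}
\varphi(\gamma_0)+\varphi^c(\gamma_1)=\tfrac12\sfd^2(\gamma_0,\gamma_1),\qquad\text{where }\varphi^c(x):=\inf_y\big\{\tfrac12\sfd^2(x,y)-\varphi(y)\big\}.
\end{equation}
The functions \eqref{eq:HL} satisfy $\Lip(\varphi_t)\le2\Lip(\varphi)$, the map $t\mapsto\varphi_t$ is Lipschitz in the $\sup$ norm, and
\begin{equation}\label{eq:HJ}
\partial_t\varphi_t+\tfrac12|\nabla\varphi_t|^2\le0\qquad\text{a.e.\ on }(0,1)\times\X .
\end{equation}
For $\gamma$ as in \eqref{eq:calib} and $t\in(0,1)$, the inequality $\sfd^2(y,\gamma_1)\le\frac{\sfd^2(y,x)}t+\frac{\sfd^2(x,\gamma_1)}{1-t}$ gives
\begin{equation}\label{eq:barr}
\varphi^c(\gamma_1)-\frac{\sfd^2(x,\gamma_1)}{2(1-t)}\le\varphi_t(x)\le-\varphi(\gamma_0)+\frac{\sfd^2(\gamma_0,x)}{2t},
\end{equation}
with equalities at $x=\gamma_t$.

\section{The heat flow along a geodesic}

\subsection{The setting}

\begin{Setting}\label{set}
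We fix $D\ge1$, a geodesic $\gamma:[0,1]\to\X$ of length $L\le D$, a number $\delta\in(0,1/4]$ and $I:=[\delta,1-\delta]$. Constants $C$ depend only on $K,N,D,\delta$. For $\tau\ge0$ we put
\[
b:=-L\big(L-\sfd(\gamma_0,\cdot)\big)^+,\qquad b_\tau:=e^{K\tau}\h_\tau b,
\]
\[
q_\tau:=L^2-|\nabla b_\tau|^2,\qquad W_\tau:=q_\tau+|\nabla b_\tau-\nabla b|^2,\qquad E_\tau(t):=L^2-\frac{\d}{\d t}b_\tau(\gamma_t).
\]
Whenever $\varphi$ appears, it is bounded, $2\Lip(\varphi)\le D$, and \eqref{eq:calib} holds for $\gamma$.
\end{Setting}

The function $b$ is $L$-Lipschitz with compact support, and $b(\gamma_t)=-(1-t)L^2$. By \eqref{eq:BE} each $b_\tau$ is $L$-Lipschitz, so $q_\tau\ge0$ and $E_\tau\ge0$. Also by \eqref{eq:BE}, at every $t$ where the derivative exists,
\begin{equation}\label{eq:basic}
e^{Ks}\Big|\frac{\d}{\d t}\h_sg(\gamma_t)\Big|\le L\big(\h_s|\nabla g|^2(\gamma_t)\big)^{1/2}\le\tfrac12L^2+\tfrac12\h_s|\nabla g|^2(\gamma_t).
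\end{equation}
Here and below $\h_s|\nabla g|^2$ means $\h_s(|\nabla g|^2)$.

\subsection{Uniform first order estimates}

\begin{Lemma}[Excess]\label{le:exc}
In Setting~\ref{set}, for $s\in(0,10]$ and $t\in I$,
\begin{equation}\label{eq:exc}
|\h_sb-b|(\gamma_t)\le Cs,\qquad|\h_s\varphi_t-\varphi_t|(\gamma_t)\le Cs,\qquad\int_IE_s\,\d t\le Cs .
\end{equation}
\end{Lemma}

\begin{proof}
We have $-L\,\sfd(\cdot,\gamma_1)\le b\le L\,\sfd(\gamma_0,\cdot)-L^2$. Hence
\[
-\frac{\sfd^2(\cdot,\gamma_1)}{2(1-t)}-\frac{(1-t)L^2}2\le b\le\frac{\sfd^2(\gamma_0,\cdot)}{2t}+\frac{tL^2}2-L^2,
\]
with equalities at $\gamma_t$. Apply $\h_s$ and Lemma~\ref{le:heat}(iii) to get the first bound. The second follows in the same way from \eqref{eq:barr}. Finally, $\int_IE_s\,\d t$ is the increment of $(b-b_s)\circ\gamma$ over $I$, which is $O(s)$ by the first bound.
\end{proof}

\begin{Proposition}[Velocity of the regularized geodesic]\label{pro:vel}
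In Setting~\ref{set}, let $s>0$ and $\tau\ge0$ with $s+\tau\le10$. For $g\in W^{1,2}(\X)$ and a.e.\ $t$,
\begin{equation}\label{eq:transp}
\Big|e^{Ks}\frac{\d}{\d t}\h_sg(\gamma_t)-\h_s\la\nabla g,\nabla b\ra(\gamma_t)\Big|^2\le2E_s(t)\,\h_s|\nabla g|^2(\gamma_t).
\end{equation}
Moreover,
\begin{align}
\int_I\h_sW_\tau(\gamma_t)\,\d t&\le C(s+\tau),\label{eq:W}\\
\int_I\h_s|\nabla\varphi_t-\nabla b|^2(\gamma_t)\,\d t&\le Cs .\label{eq:phi}
\end{align}
\end{Proposition}

\begin{proof}
Apply \eqref{eq:basic} to $b+\lambda g$ and use $|\nabla b|\le L$. For a.e.\ $t$ and all $\lambda\in\R$ we get
\[
\lambda\Big(e^{Ks}\frac{\d}{\d t}\h_sg(\gamma_t)-\h_s\la\nabla g,\nabla b\ra(\gamma_t)\Big)\le E_s(t)+\frac{\lambda^2}2\h_s|\nabla g|^2(\gamma_t).
\]
Optimizing in $\lambda$ gives \eqref{eq:transp}.

Next apply \eqref{eq:basic} to $g=\frac12(b+b_\tau)$. We have $e^{Ks}\h_sg=\frac12(b_s+b_{s+\tau})$, and by the parallelogram identity
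\[
|\nabla g|^2\le L^2-\tfrac12q_\tau-\tfrac14|\nabla b-\nabla b_\tau|^2\le L^2-\tfrac14W_\tau .
\]
Hence $\h_sW_\tau(\gamma_t)\le4(E_s+E_{s+\tau})(t)$, and \eqref{eq:W} follows from \eqref{eq:exc}.

For \eqref{eq:phi}, normalize $\varphi(\gamma_0)=0$ and put $\Phi_t:=\frac12(b+\varphi_t)$ and $\omega(t):=e^{Ks}\h_s\Phi_t(\gamma_t)$. The function $\omega$ is Lipschitz. For a.e.\ $t$ the difference quotients of $\Phi_t$ converge boundedly $\mm$-a.e., and $t\mapsto\p_s[\gamma_t]$ is continuous in $L^1$. So \eqref{eq:BE}, \eqref{eq:HJ} and the parallelogram identity give, for a.e.\ $t$,
\begin{align*}
\omega'(t)&\le e^{Ks}\h_s(\partial_t\Phi_t)(\gamma_t)+\tfrac12L^2+\tfrac12\h_s|\nabla\Phi_t|^2(\gamma_t)\\
&\le\tfrac34L^2+\tfrac14(1-e^{Ks})D^2-\tfrac18\h_s|\nabla\varphi_t-\nabla b|^2(\gamma_t).
\end{align*}
On the other hand $\Phi_t(\gamma_t)=\frac34tL^2-\frac12L^2$, and $|\omega(t)-\Phi_t(\gamma_t)|\le Cs$ on $I$ by \eqref{eq:exc}. Integration over $I$ concludes the proof.
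\end{proof}

\subsection{Uniform second order estimates}

\begin{Proposition}[Bounded Hessian and vanishing acceleration]\label{pro:B}
In Setting~\ref{set}, for each $s\in(0,1]$ there is $\tau\in[s,2s]$ such that $B:=b_\tau\in\Test$ satisfies
\begin{equation}\label{eq:B}
\int_I\h_s|\Hess B|^2(\gamma_t)\,\d t\le C,\qquad\int_I\h_s|\Hess B(\nabla B,\cdot)|(\gamma_t)\,\d t\le C\sqrt s .
\end{equation}
\end{Proposition}

\begin{proof}
It suffices to prove that both bounds hold on average over $\tau\in[s,2s]$.

\emph{The Hessian.} Differentiate $\tau\mapsto\int|\nabla b_\tau|^2\p_{4s-\tau}[x]\,\d\mm$ and use \eqref{eq:boch} with $p=\p_{4s-\tau}[x]$. This gives
\[
2\int_s^{2s}\h_{4s-\tau}|\Hess b_\tau|^2(x)\,\d\tau\le\h_{2s}q_{2s}(x)-\h_{3s}q_s(x)\le\h_{2s}q_{2s}(x).
\]
By Lemma~\ref{le:heat}(i) we may replace $\h_{4s-\tau}$ with $\h_s$, at the cost of a constant. Take $x=\gamma_t$, integrate over $I$, apply \eqref{eq:W} and divide by $s$.

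\emph{The acceleration.} By \eqref{eq:leib}, $\d q_\tau=-2\Hess b_\tau(\nabla b_\tau,\cdot)$. For $0<\eps\le\tau$ put
\[
R_{\tau,\eps}:=q_\tau-\h_\eps q_{\tau-\eps}=\h_\eps|\nabla b_{\tau-\eps}|^2-|\nabla b_\tau|^2,
\]
which is non-negative by \eqref{eq:BE}. With $\eps_j:=2^{-j}s$ and $\tau\in[s,2s]$ we have the telescopic identity
\[
\h_{\eps_J}q_{\tau-\eps_J}=\h_sq_{\tau-s}+\sum_{j=1}^J\h_{\eps_j}R_{\tau-\eps_j,\eps_j}.
\]
As $J\to\infty$, $\h_{\eps_J}|\nabla b_{\tau-\eps_J}|^2\to|\nabla b_\tau|^2$ in $L^2$. The sequence is bounded in $W^{1,2}$ by \eqref{eq:leib}, so it converges weakly there. Lower semicontinuity and Lemma~\ref{le:heat}(ii) yield
\begin{equation}\label{eq:tele}
\int_I\h_s|\nabla q_\tau|(\gamma_t)\,\d t\le\frac C{\sqrt s}\int_I\h_{3s}q_{\tau-s}(\gamma_t)\,\d t+\sum_{j\ge1}\frac C{\sqrt{\eps_j}}\int_I\h_{s+2\eps_j}R_{\tau-\eps_j,\eps_j}(\gamma_t)\,\d t .
\end{equation}
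The first term is at most $C\sqrt s$ by \eqref{eq:W}. For the others, consider
\[
M(\tau):=\int_I\h_{6s-\tau}q_\tau(\gamma_t)\,\d t,\qquad\tau\in[0,2s].
\]
Then $0\le M\le Cs$ by \eqref{eq:W}, and $M(\tau)-M(\tau-\eps)=\int_I\h_{6s-\tau}R_{\tau,\eps}(\gamma_t)\,\d t$. By Lemma~\ref{le:heat}(i), the $j$-th integral in \eqref{eq:tele} is at most $C\big(M(\tau-\eps_j)-M(\tau-2\eps_j)\big)$. The average of this quantity over $\tau\in[s,2s]$ is at most $C\eps_js^{-1}\sup M\le C\eps_j$. Since $\sum_j\sqrt{\eps_j}\le C\sqrt s$, the proof is complete.
\end{proof}

\section{From regularized to exact geodesics}

\subsection{Regularity of the restriction to a geodesic}

At no extra cost we can allow unbounded Laplacians. For $\alpha\in(0,1]$ and a Lipschitz function $f\in D(\Delta)$ put
\[
\Lambda_\alpha(f):=\Lip(f)+\sup_{s\in(0,1]}s^{(1-\alpha)/2}\big\|\h_s|\Delta f|^2\big\|_{L^\infty}^{1/2}.
\]
In particular $\Lambda_1(f)=\Lip(f)+\|\Delta f\|_{L^\infty}$. In this subsection constants may also depend on $\alpha$.

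\begin{Proposition}[H\"older estimate]\label{pro:hol}
In Setting~\ref{set}, let $\Lambda:=\Lambda_\alpha(f)<\infty$ and $\theta:=\min\{\alpha,1/2\}$. Then $f\circ\gamma\in C^{1,\theta}(I)$ and $\|(f\circ\gamma)'\|_{C^{0,\theta}(I)}\le C\Lambda$. Moreover, for all $t\in I$ and $s\in(0,1]$,
\begin{equation}\label{eq:first}
\big|(f\circ\gamma)'(t)-\h_s\la\nabla f,\nabla b\ra(\gamma_t)\big|\le C\Lambda s^{\theta/2}.
\end{equation}
\end{Proposition}

\begin{proof}
For $s\in(0,1]$ put $u:=\la\nabla f,\nabla b\ra$, $f_s:=e^{Ks}\h_sf$ and $w_s:=\h_su-u$. By \eqref{eq:BE}, the bilinear form
\[
Q_s(g,g'):=\h_s\la\nabla g,\nabla g'\ra-e^{2Ks}\la\nabla\h_sg,\nabla\h_sg'\ra
\]
is non-negative $\mm$-a.e. Since $Q_s(f,f)\le\Lambda^2$ and $Q_s(b,b)\le q_s$, the Cauchy--Schwarz inequality gives $|Q_s(f,b)|\le\Lambda\sqrt{q_s}$. By Lemma~\ref{le:heat}(ii),
\[
|\nabla f_s-\nabla f|\le C\Lambda s+\int_0^s|\nabla\h_\sigma\Delta f|\,\d\sigma\le C\Lambda s^{\alpha/2}.
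\]
Now $w_s=Q_s(f,b)+\la\nabla f_s,\nabla b_s-\nabla b\ra+\la\nabla f_s-\nabla f,\nabla b\ra$ and $|\nabla f_s|\le\Lambda$. Therefore
\begin{equation}\label{eq:w}
w_s^2\le C\Lambda^2(W_s+s^\alpha)\qquad\mm\text{-a.e.}
\end{equation}

Fix $t\in I$. Lemma~\ref{le:heat}(i) gives $\h_{2s}W_s(\gamma_t)\le C\h_{4s}W_s(\gamma_{t'})$ for $|t'-t|\le\sqrt s$. Averaging over such $t'\in I$ and using \eqref{eq:W}, we get $\h_{2s}W_s(\gamma_t)\le C\sqrt s$. By \eqref{eq:w} and Jensen's inequality, $\h_{2s}|w_s|(\gamma_t)\le C\Lambda s^{\theta/2}$. By Lemma~\ref{le:heat}(i) and (ii), the function
\[
g_s(t):=\h_sw_s(\gamma_t)=\h_{2s}u(\gamma_t)-\h_su(\gamma_t)
\]
thus satisfies
\begin{equation}\label{eq:g}
|g_s|+\sqrt s\,|g_s'|\le C\Lambda s^{\theta/2}\qquad\text{a.e.\ on }I.
\end{equation}

Let $s_0\in(0,1]$ and $s_j:=2^{-j}s_0$. By \eqref{eq:g}, $\h_{s_j}u\circ\gamma$ converges uniformly on $I$. By \eqref{eq:transp} and \eqref{eq:exc}, $(f_s\circ\gamma)'-\h_su\circ\gamma\to0$ in $L^2(I)$, while $f_s\circ\gamma\to f\circ\gamma$ uniformly. Hence $f\circ\gamma\in C^1(I)$ and
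\begin{equation}\label{eq:series}
(f\circ\gamma)'=\h_{s_0}u\circ\gamma-\sum_{j\ge1}g_{s_j}.
\end{equation}
This proves \eqref{eq:first}. Take now $s_0=1$. The first term in \eqref{eq:series} has $\sup$ norm and Lipschitz constant at most $C\Lambda$. Since $0<\theta<1$, \eqref{eq:g} gives
\[
\sum_j|g_{s_j}(t)-g_{s_j}(t')|\le C\Lambda\sum_js_j^{\theta/2}\min\Big\{1,\frac{|t-t'|}{\sqrt{s_j}}\Big\}\le C\Lambda|t-t'|^\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Estimate \eqref{eq:holder} is the case $\alpha=1$ of Proposition~\ref{pro:hol}. To prove \eqref{eq:zyg} we apply it to each term of \eqref{eq:series}, at the scale of that term. Write ${\sf D}_h^2g(t):=g(t+h)-2g(t)+g(t-h)$ and $J:=[2\delta,1-2\delta]$. We claim that for $w\in L^2\cap L^\infty$, $t\in J$, $h\le r\le\delta/2$ and $s=r^2$,
\begin{equation}\label{eq:claim}
|{\sf D}_h^2(\h_sw\circ\gamma)(t)|\le C(h/r)^{3/2}H,\qquad H:=\h_{4s}|w|(\gamma_t).
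\end{equation}

By Lemma~\ref{le:heat}(i) and (ii),
\[
|\h_sw|+r|\nabla\h_sw|+r^2|\Delta\h_sw|\le CH\qquad\text{on }B_{6Dr}(\gamma_t).
\]
Let $\zeta$ be a good cut-off function for $B_{3Dr}(\gamma_t)$. The space $(\X,\sfd/r,\mm)$ is again $\RCD^*(K,N)$, and in it $\Lambda_1(\zeta\h_sw)\le CH$. The curve $[0,1]\ni\sigma\mapsto\gamma_{t+r(4\sigma-2)}$ is a geodesic of that space, of length at most $4D$, along which $\zeta=1$. Proposition~\ref{pro:hol}, with $\delta=1/4$, gives \eqref{eq:claim}.

Use \eqref{eq:series} with $s_0=\delta^2/4$, and put $r_j:=\sqrt{s_j}$. By \eqref{eq:w} and \eqref{eq:W},
\[
\big\|(\h_{4s_j}|w_{s_j}|)\circ\gamma\big\|_{L^2(I)}\le C\Lambda r_j .
\]
If $r_j\ge h$, then \eqref{eq:claim} gives $\|{\sf D}^2_hg_{s_j}\|_{L^2(J)}\le C\Lambda h^{3/2}r_j^{-1/2}$. If $r_j<h$, then $\|{\sf D}^2_hg_{s_j}\|_{L^2(J)}\le4\|g_{s_j}\|_{L^2(I)}\le C\Lambda r_j$. Both series sum to at most $C\Lambda h$. The first term of \eqref{eq:series} contributes at most $C\Lambda h^{3/2}$, again by \eqref{eq:claim}. This proves \eqref{eq:zyg}.

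For a $W_2$-geodesic, integrate the estimates with respect to $\pi$.
\end{proof}

\begin{Remark}\label{rem:Lp}
Let $\X$ be compact and $\Delta f\in L^p$, with $p>N$ and $p\ge2$. By \eqref{eq:gauss} and Bishop--Gromov, $\h_s|\Delta f|^2\le Cs^{-N/p}$, with $C$ depending on $f$ and $\X$. The identity $f=\h_1f-\int_0^1\h_s\Delta f\,\d s$ and Lemma~\ref{le:heat}(ii) then show that $f$ is Lipschitz. So $\Lambda_\alpha(f)<\infty$ for $\alpha=1-N/p$, and $f$ is $C^{1,\min\{1-N/p,\,1/2\}}$ along the interior of every geodesic. By the next lemma, Theorem~\ref{thm:main} applies to $f$ along every $W_2$-geodesic.
\end{Remark}

\begin{Lemma}[Decay of the Hessian at every point]\label{le:decay}
If $\Lambda:=\Lambda_\alpha(f)<\infty$, then $s\,\h_s|\Hess f|^2(x)\le C\Lambda^2$ for all $x\in\X$ and $s\le1/4$. For every $x$, this quantity tends to $0$ as $s\downarrow0$.
\end{Lemma}

\begin{proof}
After an integration by parts, the last term of \eqref{eq:boch} becomes $\int p(\Delta f)^2+\Delta f\la\nabla f,\nabla p\ra\,\d\mm$. In this form the inequality extends by density to $f\in D(\Delta)$. With $p=\p_\sigma[x]$ and Lemma~\ref{le:heat}(ii), it gives
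\[
\h_\sigma|\Hess f|^2(x)\le\tfrac12\partial_\sigma\h_\sigma|\nabla f|^2(x)+C\Lambda^2\sigma^{\alpha/2-1},\qquad\sigma\le1 .
\]
Hence $\int_0^1\h_\sigma|\Hess f|^2(x)\,\d\sigma\le C\Lambda^2$. By Lemma~\ref{le:heat}(i),
\[
s\,\h_s|\Hess f|^2(x)\le C\int_{2s}^{4s}\h_\sigma|\Hess f|^2(x)\,\d\sigma,
\]
and both claims follow.
\end{proof}

\subsection{Proof of the main theorem}

Theorem~\ref{thm:main} is the limit of an inequality valid for all $f\in H^{2,2}(\X)$ and all geodesics.

\begin{Proposition}[Quantitative formula]\label{pro:quant}
Let $(\mu_t)$ and $\varphi$ be as in the introduction. Let $D\ge1$ bound both $2\Lip(\varphi)$ and the diameter of $\supp\mu_0\cup\supp\mu_1$. For $s\in(0,1]$ and $\delta\in(0,1/4]$, let $\nu:=\mu_t^s\,\d t$ on $[\delta,1-\delta]\times\X$. For $f\in H^{2,2}(\X)$ put
\[
A_1:=\|\nabla f\|_{L^2(\nu)},\qquad A:=A_1+\|\Hess f\|_{L^2(\nu)} .
\]
Then for all $\eta\in C_c^\infty(\delta,1-\delta)$ with $|\eta|,|\eta'|\le1$,
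\begin{align}
\Big|\int\eta'f+\eta\la\nabla f,\nabla\varphi_t\ra\,\d\nu\Big|&\le C\sqrt s\,A_1,\label{eq:q1}\\
\Big|\int\eta''f-\eta\Hess f(\nabla\varphi_t,\nabla\varphi_t)\,\d\nu\Big|&\le C\Big(\sqrt s\,A+\big(A_1\sqrt s\,A\big)^{1/2}\Big),\label{eq:q2}
\end{align}
where $C=C(K,N,D,\delta)$.
\end{Proposition}

\begin{proof}
The measure $\nu$ is the $\pi$-average of the measures $\p_s[\gamma_t]\mm\,\d t$. By the Cauchy--Schwarz inequality, it therefore suffices to treat $\nu=\p_s[\gamma_t]\mm\,\d t$, with $\gamma$ as in Setting~\ref{set}. This measure has bounded density, so we may assume $f\in\Test$. We write $\|\cdot\|$ for the norm of $L^2(\nu)$.

Let $B$ be given by Proposition~\ref{pro:B}. By \eqref{eq:W} and \eqref{eq:phi},
\begin{equation}\label{eq:close}
\|\nabla B-\nabla b\|+\|\nabla\varphi_t-\nabla b\|\le C\sqrt s .
\end{equation}
Let $g\in W^{1,2}(\X)$ and $\psi\in C_c^\infty(\delta,1-\delta)$ with $|\psi|\le1$. Integrate \eqref{eq:transp} against $\psi$, use \eqref{eq:exc}, and remove the factor $e^{Ks}$ by means of \eqref{eq:basic}. Together with \eqref{eq:close}, this gives
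\begin{equation}\label{eq:ce}
\Big|\int\psi'g+\psi\la\nabla g,Z\ra\,\d\nu\Big|\le C\sqrt s\,\|\nabla g\|\qquad\text{for }Z=\nabla B\text{ and for }Z=\nabla\varphi_t .
\end{equation}
This contains \eqref{eq:q1}.

For \eqref{eq:q2} we truncate the gradient of $f$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $M>0$ put
\[
w:=\chi(|\nabla f|^2/M^2),\qquad g:=w\la\nabla f,\nabla B\ra\in W^{1,2}(\X),\qquad S:=\{|\nabla f|>M\}.
\]
Then $\nu(I\times S)\le A_1^2/M^2$, $w|\nabla f|\le2M$ and $|\nabla f||\nabla w|\le C\mathbf 1_S|\Hess f|$. Since $|\nabla B|\le D$, \eqref{eq:leib} gives
\begin{align*}
|g-\la\nabla f,\nabla B\ra|&\le C\mathbf 1_S|\nabla f|,\\
|\nabla g|&\le C|\Hess f|+2M|\Hess B|,\\
|\la\nabla g,\nabla B\ra-\Hess f(\nabla B,\nabla B)|&\le C\mathbf 1_S|\Hess f|+2M|\Hess B(\nabla B,\cdot)| .
\end{align*}
We now use, in order, \eqref{eq:ce} for $(\eta',f)$, the first of these bounds, \eqref{eq:ce} for $(\eta,g)$ with the second bound and \eqref{eq:B}, the third bound with \eqref{eq:B}, and \eqref{eq:close}. Each line displays only the new error.
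\begin{align*}
\int\eta''f\,\d\nu&\approx-\int\eta'\la\nabla f,\nabla B\ra\,\d\nu&&\text{up to }C\sqrt s\,A_1,\\
&\approx-\int\eta'g\,\d\nu&&\text{up to }CA_1^2/M,\\
&\approx\int\eta\la\nabla g,\nabla B\ra\,\d\nu&&\text{up to }C\sqrt s\,(A+M),\\
&\approx\int\eta\Hess f(\nabla B,\nabla B)\,\d\nu&&\text{up to }C(A_1A/M+\sqrt s\,M),\\
&\approx\int\eta\Hess f(\nabla\varphi_t,\nabla\varphi_t)\,\d\nu&&\text{up to }C\sqrt s\,A .
\end{align*}
The total error is at most $C(\sqrt s\,A+\sqrt s\,M+A_1A/M)$. Minimizing over $M$ gives \eqref{eq:q2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:heat}(ii),
\[
|\partial_s\h_sf(x)|=\Big|\int\la\nabla f,\nabla\p_s[x]\ra\,\d\mm\Big|\le Cs^{-1/2}\h_{2s}|\nabla f|(x).
\]
By the first condition in \eqref{eq:hyp}, the norm of $\partial_s\int f\,\d\mu_t^s$ in $L^1(\delta,1-\delta)$ is $O(s^{-1/2})$. Hence $\mathcal I_f$ exists. Condition \eqref{eq:hyp} says that $A_1$ stays bounded and $\sqrt s\,A\to0$. So \eqref{eq:q1} and \eqref{eq:q2} give \eqref{eq:main}.

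In case (a), write $\mu_t=\rho_t\mm$. The maximum principle gives $\mu^s_t\le C\mm$, whence \eqref{eq:hyp}. Moreover $\h_s\rho_t\to\rho_t$ in $L^2$, with norms bounded uniformly in $t$, and this identifies all the limits.

In case (b), the first condition in \eqref{eq:hyp} is clear. The second follows from Lemma~\ref{le:decay} and dominated convergence. Finally $\h_sf\to f$ locally uniformly, so $\mathcal I_f(t)=\int f\,\d\mu_t$.
\end{proof}

\begin{Remark}
In case (a) the right hand side of \eqref{eq:GT} is continuous in $t$ (see \cite[Section 6.3]{GT17} and \cite{GT21}), which turns the distributional identity into Theorem~\ref{thm:GT}. For a general geodesic, \eqref{eq:main} shows that $\mathcal I_f\in W^{2,2}_{loc}(0,1)$ whenever the Hessian integral in \eqref{eq:hyp} stays bounded without the factor $s$.
\end{Remark}

\section{A harmonic function without second derivative along a geodesic}

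This section proves Theorem~\ref{thm:ex}. Its notation is independent of the previous sections.

\subsection{The metrics}

On $\T^5=(\R/2\pi\mathbb Z)^5$ we use coordinates $(t,x,y)$, with $y\in\T^3$. We put $\rho:=|y|$ and $\tau:=-\log\rho$. Our metrics are the standard flat one for $\rho\ge1$, and for $\rho<1$ they have the form
\begin{equation}\label{eq:metric}
g=g_B+e^{2w}(\d x+\beta\,\d t)^2,\qquad g_B=A^2\d t^2+\d\rho^2+\rho^2e^{2w}g_{S^2},\qquad A=1-a .
\end{equation}
Here $w,a,\beta$ are functions of $(t,\rho)$. The function $w$ creates positive curvature in the directions $\rho$ and $x$, and $a$ creates it in the direction $t$. This curvature is then spent on the twist $\beta$.

Fix a large integer $j_0$. The index $n$ ranges over the integers $n=j^2+i$ with $j\ge j_0$ and $0\le i<j$. We put
\[
r_n:=e^{-n},\qquad\ell_n:=\begin{cases}1/j&j\text{ even},\\ j^2r_n&j\text{ odd},\end{cases}\qquad J_n:=\Big[\frac ij,\frac ij+\ell_n\Big],\qquad\eps_n:=\frac{r_n}{j\sqrt{\ell_n}} .
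\]
Thus $j^2r_n\le\ell_n\le1/j$. We also fix the following smooth functions:
\begin{itemize}
\item[-] $\zeta$, $2\pi$-periodic, with $|\zeta|\le3$ and $\zeta(t)=t$ on $[-1,2]$;
\item[-] $\Theta(\xi):=-\int_\xi^\infty e^{z/10}\vartheta(z)^2\d z$, where $\vartheta$ is non-increasing, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$;
\item[-] $\kappa\in C_c^\infty(-1,2)$ with $0\le\kappa\le1$ and $\kappa=1$ on $[0,1]$; we set $\kappa_n(t):=\kappa((t-i/j)/\ell_n)$;
\item[-] $k(z):=\int_0^zv^{-3/2}P(v)\,\d v$, where $P$ is non-decreasing, zero on $[0,\frac12]$, constant on $[3,\infty)$, and $P'>0$ on $[1,2]$;
\item[-] $\chi\in C_c^\infty((0,1)\times\{1<|y|<2\})$, non-negative, non-zero and radial in $y$.
\end{itemize}
Let $\mathcal Q_n$ be the family of intervals $Q=[t_Q,t_Q+r_n]\subset J_n$ with $t_Q\in i/j+r_n\mathbb Z$. For $Q\in\mathcal Q_n$ put $\chi_Q(t,y):=\chi((t-t_Q)/r_n,y/r_n)$. These functions have disjoint supports. Given a bounded family of numbers $\sigma=(\sigma_Q)$, define
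\begin{equation}\label{eq:data}
\begin{gathered}
w:=\sum_jj^{-2}\Theta(\xi_j),\qquad\text{where }\xi_j:=\tau-j^2-j\zeta(t),\\
a:=\sum_n\frac{r_n^2}{\ell_n}\kappa_n(t)k(\rho/r_n),\qquad\beta:=\sum_n\sum_{Q\in\mathcal Q_n}\sigma_Q\eps_n\chi_Q .
\end{gathered}
\end{equation}
Before inserting $w$ and $a$ in \eqref{eq:metric}, we multiply them by a fixed cut-off function of $\rho$, equal to $1$ on $[0,\frac12]$ and to $0$ near $1$.

Let $g_J$ be the metric obtained by keeping only the terms with $j\le J$. It is smooth on $\T^5$, since it is the standard metric near $\{y=0\}$. The series converge uniformly, so $g_J\to g$ uniformly. In particular $g$ is continuous, and it is the standard metric at points of $\{y=0\}$. Constants below are independent of $J$ and of $\sigma$.

\begin{Lemma}[Ricci curvature]\label{le:ric}
If $j_0$ is large and $\sigma_0>0$ is small, then $\Ric_{g_J}\ge-Cg_J$ for all $J$ and all $\sigma$ with $\|\sigma\|_\infty\le\sigma_0$.
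\end{Lemma}

\begin{proof}
All sums are restricted to $j\le J$, and a prime on $w$ denotes $\partial_\tau$.

\emph{Step 1: estimates on $w$ and $a$ before the cut-off.} Put $E(\xi):=e^{\xi/10}\mathbf 1_{\{\xi\le3\}}$. We have $\Theta''\le\Theta'/10$, $0\le\Theta'\le E$ and $\Theta'+|\Theta''|\le C\sqrt{E\Theta'}$. Since $\xi_j-\xi_{j+1}\ge1$, also $\sum_jE(\xi_j)\le C$. For large $j_0$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:west}
-1\le w\le0,\quad0\le w'\le\tfrac1{20},\quad w''\le\tfrac1{10}w',\quad|w_t|+|w_t'|+|w''|\le C\sqrt{w'},\quad|w_{tt}|\le C .
\end{equation}
If $t\in\supp\kappa_n$, then $-1\le jt-i\le2$. If in addition $\rho\ge r_n/2$, then $\log(r_n/\rho)-2\le\xi_j\le2$. Hence
\begin{equation}\label{eq:wlow}
w'\ge cj^{-2}(r_n/\rho)^{1/10}\qquad\text{for }t\in\supp\kappa_n,\ \rho\ge r_n/2 .
\end{equation}

The function $k$ is bounded and $k'\ge0$. Moreover $zk'+z^2|k''|\le Cz^{-1/2}\mathbf 1_{\{z\ge1/2\}}$ and $k''+\frac3{2z}k'=z^{-3/2}P'$. By \eqref{eq:wlow},
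\[
\rho a_\rho+\rho^2|a_{\rho\rho}|\le Cw'\sum_n\frac{j^2r_n^2}{\ell_n}\le Cw'\sum_nr_n .
\]
Also $|a_t|\le C\sum_nr_n^2\ell_n^{-2}\le C\sum_jj^{-3}$. So, for large $j_0$,
\begin{equation}\label{eq:aest}
0\le a\le\tfrac12,\qquad|a_t|\le C,\qquad a_\rho\ge0,\qquad\rho a_\rho+\rho^2|a_{\rho\rho}|\le\tfrac1{100}w' .
\end{equation}
Finally, $m:=a_{\rho\rho}+\frac3{2\rho}a_\rho$ is non-negative, and $m\ge c/\ell_n$ on $\Omega_n:=J_n\times\{r_n\le\rho\le2r_n\}$.

\emph{Step 2: the case $\beta=0$.} The metric is then a doubly warped product over the surface $A^2\d t^2+\d\rho^2$. Let $T:=A^{-1}\partial_t$ and $U:=e^{-w}\partial_x$, and let $S$ be a unit vector tangent to $S^2$. The warped product formulas \cite[Chapter 9]{Besse} give the following non-zero entries of the Ricci tensor $\Ric_0$:
\begin{align*}
\Ric_0(T,T)&=A^{-1}\Big(a_{\rho\rho}+(2-3w')\frac{a_\rho}\rho\Big)-3TTw-3(Tw)^2,\\
\Ric_0(\partial_\rho,\partial_\rho)&=\frac{w'-3w''-3w'^2}{\rho^2}+\frac{a_{\rho\rho}}A,\\
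\Ric_0(T,\partial_\rho)&=-(2-3w')\frac{Tw}\rho-3\partial_\rho(Tw),\\
\Ric_0(U,U)&=\frac{w'-w''-3w'^2}{\rho^2}-\frac{a_\rho w'}{A\rho}-TTw-3(Tw)^2,\\
\Ric_0(S,S)&=\frac{e^{-2w}-1+4w'-w''-3w'^2}{\rho^2}+\frac{a_\rho(1-w')}{A\rho}-TTw-3(Tw)^2 .
\end{align*}
By \eqref{eq:west} and \eqref{eq:aest}, all these are bounded on $\{\rho\ge\frac12\}$, also after the cut-off. There $\beta=0$, so that region is settled.

On $\{\rho\le\frac12\}$ the same estimates give $|Tw|+|TTw|\le C$ and $|\Ric_0(T,\partial_\rho)|\le C\sqrt{w'}/\rho$. They also give
\[
\Ric_0(T,T)\ge m-C,\quad\Ric_0(\partial_\rho,\partial_\rho)\ge\frac{w'}{2\rho^2},\quad\Ric_0(U,U)\ge\frac{w'}{2\rho^2}-C,\quad\Ric_0(S,S)\ge-C .
\]
By Young's inequality,
\[
\Ric_0(v,v)\ge-C|v|^2+m\,v_T^2+\frac{w'}{4\rho^2}(v_\rho^2+v_U^2).
\]
In particular $\Ric_0\ge-C$ everywhere. Put $|v_\Sigma|^2:=v_T^2+v_\rho^2$. By \eqref{eq:wlow} and $(jr_n)^{-2}\ge\ell_n^{-1}$,
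\begin{equation}\label{eq:room}
\Ric_0(v,v)\ge-C|v|^2+c\Big(\frac{|v_\Sigma|^2}{\ell_n}+\frac{v_U^2}{j^2r_n^2}\Big)\qquad\text{on }\Omega_n .
\end{equation}

\emph{Step 3: the twist.} Let $\omega:=\d(\beta\,\d t)=\beta_\rho\,\d\rho\wedge\d t$, and identify vectors of the base with their horizontal lifts. For horizontal $X,Y$, the formulas for circle bundles \cite[Chapter 9]{Besse} read
\begin{gather*}
\Ric(X,Y)=\Ric_0(X,Y)-\tfrac12e^{2w}\la\iota_X\omega,\iota_Y\omega\ra,\qquad\Ric(U,U)\ge\Ric_0(U,U),\\
|\Ric(X,U)|=\tfrac12e^{-2w}\big|{\rm div}_{g_B}(e^{3w}\omega)(X)\big| .
\end{gather*}
The last divergence is a combination of $\d t$ and $\d\rho$, with norm $\rho^{-2}e^{-2w}|\d(\rho^2e^{5w}\beta_\rho/A)|$.

The form $\omega$ is supported in the union of the disjoint sets $\Omega_n$. On $\Omega_n$ we have $\rho(|\d w|+|\d A|)\le C$ and
\[
|\beta_\rho|+r_n|\d\beta_\rho|\le C\sigma_0\eps_n/r_n=C\sigma_0j^{-1}\ell_n^{-1/2}.
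\]
Therefore
\[
\Ric(v,v)-\Ric_0(v,v)\ge-C\sigma_0^2\frac{|v_\Sigma|^2}{\ell_n}-C\sigma_0\frac{|v_\Sigma|}{\sqrt{\ell_n}}\frac{|v_U|}{jr_n}\qquad\text{on }\Omega_n .
\]
For small $\sigma_0$ this is absorbed by \eqref{eq:room}.
\end{proof}

By stability \cite{EKS}, $(\T^5,\sfd_g,{\rm vol}_g)$ is an $\RCD^*(-C,5)$ space. Since $g$ is continuous, its Cheeger energy is the Dirichlet energy of $g$.

\begin{Lemma}[The geodesic]\label{le:geo}
There is $t_1\in(0,1)$, independent of $\sigma$, such that $\gamma_t:=(t,0,0)$, $t\in[0,t_1]$, is a unit speed minimizing geodesic of $g$.
\end{Lemma}

\begin{proof}
It suffices to prove this for all $g_J$, with the same $t_1$. For $\rho\le\frac12$, \eqref{eq:data} gives
\[
\int_0^{2\pi}|a_\rho|\,\d t\le C\sum_{r_n\le2\rho}r_n\le C_0\rho .
\]
Let $\lambda:=4C_0^2$ and $u(t,\rho):=\int_0^t\big(A(t',\rho)-\lambda\rho^2\big)\d t'$. Consider the neighbourhood of the origin where $|t|<\min\{1,C_0/2\lambda\}$, $\rho<\frac12$ and $\lambda\rho^2<\frac12$. There
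\[
|\nabla u|^2=(1-\lambda\rho^2/A)^2+u_\rho^2\le1-\lambda\rho^2+(2C_0\rho)^2=1 .
\]
Since $u(\gamma_t)=t$, no curve in this neighbourhood from $\gamma_0$ to $\gamma_{t_1}$ is shorter than $t_1$. The metrics $g_J$ are uniformly equivalent to the flat one, so for small $t_1$ the curves leaving the neighbourhood are longer than $t_1$.
\end{proof}

\subsection{The harmonic function}

We look for a harmonic function on $\{|x|<\pi\}$ of the form $f=x+F(t,y)$. We have $\d f=(\d x+\beta\,\d t)+(\d F-\beta\,\d t)$, and the metric does not depend on $x$. Hence $f$ is harmonic provided
\[
\int_{\T^4}\la\d F-\beta\,\d t,\d\psi\ra_{g_B}\,e^w\,\d{\rm vol}_{g_B}=0\qquad\forall\psi\in C^\infty(\T^4).
\]
In the coordinates $z=(t,y)$ this is the equation
\begin{equation}\label{eq:F}
{\rm div}\big(\mathbf a(\nabla F-\beta e_t)\big)=0\qquad\text{on }\T^4 .
\end{equation}
The matrix $\mathbf a$ is symmetric, continuous and uniformly elliptic. It equals the identity on $\{y=0\}$ and \emph{does not depend on $\sigma$}.

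By the Lax--Milgram lemma and the De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GilTr}, \eqref{eq:F} has a unique solution with $F(0)=0$. It is continuous and $\|F\|_\infty\le C\|\beta\|_\infty$. Write $v_\sigma(t):=f(\gamma_t)=F(t,0)$. Then $\sigma\mapsto v_\sigma$ is a bounded linear map from $\ell^\infty$ to $C([0,1])$. Let $F_Q$ be the solution for $\beta=\chi_Q$ and put $v_Q:=F_Q(\cdot,0)$. For finitely supported $\sigma$ we thus have $v_\sigma=\sum_n\sum_{Q\in\mathcal Q_n}\sigma_Q\eps_nv_Q$.

\begin{Lemma}[Effect of a single twist]\label{le:bump}
There are $p,h$ with $0<p-h<p+h<1$ and $c>0$ with the following property. For $Q\in\mathcal Q_n$ put
\[
\lambda_Q(v):=r_n^{-1}\big[v(t_Q+r_n(p+h))-2v(t_Q+r_np)+v(t_Q+r_n(p-h))\big].
\]
Then $|\lambda_Q(v_Q)|\ge c$ for all sufficiently large $n$ and all $Q\in\mathcal Q_n$.
\end{Lemma}

\begin{proof}
Let $z_Q:=(t_Q,0)$ and $G_Q(z):=r_n^{-1}\big(F_Q(z_Q+r_nz)-F_Q(z_Q)\big)$. This function solves \eqref{eq:F} with $\chi$ in place of $\beta$ and with coefficients $\mathbf a(z_Q+r_n\cdot)$. As $n\to\infty$, these coefficients tend to the identity locally uniformly, and uniformly in $Q$. Testing the equation with $G_Q$ bounds $\int|\nabla G_Q|^2$ over a period cell by a constant. By the Poincar\'e inequality and the De Giorgi--Nash--Moser estimates, the functions $G_Q$ are locally equicontinuous.

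Any limit $G$ satisfies $\Delta G=\partial_t\chi$ on $\R^4$, $\nabla G\in L^2(\R^4)$ and $G(0)=0$. Hence $G=\partial_tV-\partial_tV(0)$, where $V$ is the Newtonian potential with $\Delta V=\chi$. So $G_Q\to G$ locally uniformly as $n\to\infty$, uniformly in $Q$.

The function $V(\cdot,0)$ is real analytic, because $\chi$ vanishes near the axis. It is non-zero and tends to $0$ at infinity, so it is not a polynomial on $[0,1]$. Thus $G(\cdot,0)$ is not affine on $[0,1]$. Choose $p,h$ for which its second difference is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
For an open interval $Z\subset(0,t_1)$ and $\theta\in(\frac12,1)$, consider
\begin{align*}
P_Z(\sigma)&:=\sup\Big\{\int v_\sigma\eta''\,\d t:\ \eta\in C_c^\infty(Z),\ |\eta|\le1\Big\},\\
P_{Z,\theta}(\sigma)&:=\sup\Big\{\frac{|v_\sigma(t+e)-2v_\sigma(t)+v_\sigma(t-e)|}{e^{1+\theta}}:\ e>0,\ t\pm e\in Z\Big\}.
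\end{align*}
These are lower semicontinuous seminorms on $\ell^\infty$ with values in $[0,\infty]$. Such a seminorm is either bounded on the unit ball or finite only on a meagre set. We show that none of them is bounded on the unit ball.

\emph{The H\"older seminorms.} For large odd $j$ there is $n=j^2+i$ with $J_n\subset Z$. Pick $Q\in\mathcal Q_n$, and let $\sigma$ be $1$ at $Q$ and $0$ elsewhere. By Lemma~\ref{le:bump},
\[
P_{Z,\theta}(\sigma)\ge c\,\eps_nr_n^{-\theta}=c\,j^{-2}r_n^{1/2-\theta}\longrightarrow\infty .
\]

\emph{The total variation.} Suppose that $P_Z\le M$ on the unit ball. Then $\nu_\sigma:=v_\sigma''$ is a finite measure on $Z$, of norm $P_Z(\sigma)$. For $Q\subset Z$ we have $|\lambda_Q(v_\sigma)|\le|\nu_\sigma|({\rm int}\,Q)$.

For large even $j$, let $\mathcal F_j$ be the family of all $Q\in\mathcal Q_{j^2+i}$, $0\le i<j$, contained in $Z$. These intervals have disjoint interiors and total length at least $|Z|/2$. For them $\eps_n=j^{-1/2}|Q|$. Let $\sigma$ consist of independent random signs on $\mathcal F_j$ and vanish elsewhere. Conditioning on $\sigma_Q$ and using Lemma~\ref{le:bump}, we get
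\[
\mathbb E\|\nu_\sigma\|\ge\sum_{Q\in\mathcal F_j}\mathbb E|\lambda_Q(v_\sigma)|\ge\sum_{Q\in\mathcal F_j}j^{-1/2}|Q|\,|\lambda_Q(v_Q)|\ge c|Z|j^{-1/2}.
\]
So there is a choice of signs $\sigma^j$ on $\mathcal F_j$ with $\|\nu_{\sigma^j}\|\ge c|Z|j^{-1/2}$.

The families $\mathcal F_j$ are disjoint, so every finite sum $\sum\pm\sigma^j$ lies in the unit ball. We conclude by Orlicz's classical argument. Apply Khintchine's and Minkowski's inequalities to the densities of the $\nu_{\sigma^j}$ with respect to a common dominating measure. For any finite set of large even $j$,
\[
M\ge\mathbb E\Big\|\sum_j\pm\nu_{\sigma^j}\Big\|\ge c\Big(\sum_j\|\nu_{\sigma^j}\|^2\Big)^{1/2}\ge c|Z|\Big(\sum_j\frac1j\Big)^{1/2}.
\]
This contradicts the divergence of the harmonic series.

By Baire's theorem there is $\sigma$ with $\|\sigma\|_\infty<\sigma_0$ such that $P_Z(\sigma)=P_{Z,\theta}(\sigma)=\infty$ for all $Z$ with rational endpoints and all rational $\theta\in(\frac12,1)$. By Lemmas~\ref{le:ric} and \ref{le:geo}, the corresponding $g$, $f$ and $\gamma$, reparametrized on $[0,1]$, have the required properties.
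\end{proof}

\begin{Remark}
Harmonic functions on $\RCD^*(K,N)$ spaces are locally Lipschitz \cite{Jiang}. Multiplying $f$ by a good cut-off function equal to $1$ near $\gamma$ therefore gives a Lipschitz function with bounded Laplacian on a compact space. Theorems~\ref{thm:main}(b) and \ref{thm:reg} apply to it, while the conclusion of Theorem~\ref{thm:GT} fails for $\mu_t=\delta_{\gamma_t}$.
\end{Remark}

\end{document}
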